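\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[A random walk proof]{A Random Walk Proof that Gaussian Conditional Independence Has No Finite Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ind}{\mathrel{\perp\mkern-10mu\perp}}
\newcommand{\cm}{\mathcal{M}}

\begin{document}

\begin{abstract}
Sullivant showed that a cycle of $n \geq 4$ conditional independence statements forces neighboring coordinates of a regular Gaussian vector to be independent, and that no statement in the cycle can be spared. We give a short proof. The implication comes from looking at the largest correlation between neighbors. The counterexample is a random walk read in zigzag order, together with one extra variable.
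\end{abstract}

\maketitle

\section{Introduction}

Can all implications between conditional independence statements be derived from finitely many rules? Studen\'y \cite{Studeny} showed that for discrete random variables they cannot. The Gaussian case was treated by Sullivant \cite{Sullivant} and, in terms of forbidden minors, by \v{S}ime\v{c}ek \cite{Simecek}.

Sullivant's result concerns Gaussian vectors $X = (X_1, \ldots, X_n)$ that are \emph{regular}, meaning that the covariance matrix is positive definite. Read indices modulo $n$, and let $\cm_n$ consist of the $n$ statements
$$C_i : \quad X_i \ind X_{i+1} \mid X_{i+2}.$$
The purpose of this note is to simplify the proof of his main theorem, which we state with a slightly sharper second part.

\begin{thm}\label{thm:main}
Let $n \geq 4$.
\begin{enumerate}
\item Every regular Gaussian vector satisfying $\cm_n$ satisfies $X_i \ind X_{i+1}$ for all $i$.
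\item For every proper subset $\mathcal{S}$ of $\cm_n$ there is a regular Gaussian vector which satisfies $\mathcal{S}$, satisfies no other member of $\cm_n$, and has no two coordinates independent.
\end{enumerate}
\end{thm}

The proof of (1) in \cite{Sullivant} uses the minimal primes of a binomial ideal and Hadamard products. The case $n = 4$ is also in Ln\v{e}ni\v{c}ka and Mat\'u\v{s} \cite[Lemma 10]{LM}. The simplest earlier proof we know is that of Drton and Xiao \cite[Example 3.1]{DX}. They write each $C_i$ as an equation between correlations, and substitute the $n$ equations into one another around the cycle. For the failure of the implication on proper subsets, they refer to Sullivant's example. That example is a matrix with two small parameters $a$ and $e$, whose entries along the cycle are $a, a^2, \ldots, a^n$. Diagonal dominance is then used to show that it is a covariance matrix.

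Our proof has two steps. For (1), we start from the same equations as Drton and Xiao, but use only the one belonging to the most strongly correlated pair of neighbors. This is a small shortening of their argument. The main change is in (2), where we write down random variables instead of a matrix. The Markov property of a random walk supplies all but two of the required statements, and one extra variable supplies those two. There is no parameter to choose and no estimate to make, since positive definiteness comes with the construction. As far as we know, this example is new.

Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}. Section \ref{sec:rules} is a supplement. It gives the passage from the theorem to the nonexistence of a finite list of rules, which is not written out in \cite{Sullivant} or in the example of Drton and Xiao.

\section{The Proof}\label{sec:proof}

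Write $\sigma_{ij}$ for the covariances of a regular Gaussian vector $X$, and $\rho_{ij} = \sigma_{ij}/\sqrt{\sigma_{ii}\sigma_{jj}}$ for its correlations. Regularity gives $|\rho_{ij}| < 1$ for $i \neq j$. We need one classical fact.

\begin{prop}\label{prop:ci}
For distinct $i,j,k$, the statement $X_i \ind X_j \mid X_k$ is equivalent to $\sigma_{ij}\sigma_{kk} = \sigma_{ik}\sigma_{jk}$, that is, to $\rho_{ij} = \rho_{ik}\rho_{jk}$.
\end{prop}

\begin{proof}
The residuals $X_i - (\sigma_{ik}/\sigma_{kk})X_k$ and $X_j - (\sigma_{jk}/\sigma_{kk})X_k$ are uncorrelated with $X_k$, hence jointly independent of it. So the statement holds exactly when the residuals are independent of each other. Their covariance is $\sigma_{ij} - \sigma_{ik}\sigma_{jk}/\sigma_{kk}$.
\end{proof}

\subsection{The largest correlation}

\begin{lemma}\label{lem:max}
If a regular Gaussian vector satisfies $\cm_n$, then $\rho_{i,i+1} = 0$ for all $i$.
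\end{lemma}

\begin{proof}
Choose $i$ so that $m = |\rho_{i,i+1}|$ is largest. If $m > 0$, then $C_i$ gives the contradiction $m = |\rho_{i,i+2}|\,|\rho_{i+1,i+2}| < m$.
\end{proof}

\subsection{Random walks}

Let $Z_1, \ldots, Z_n$ be independent standard normal variables. List the indices $2, \ldots, n$ with the even ones increasing and then the odd ones decreasing:
$$2,\ 4,\ 6,\ \ldots,\ 7,\ 5,\ 3.$$
Add up the $Z_k$ in this order, and let $X_k$ be the partial sum that ends with $Z_k$. This is a random walk from $X_2 = Z_2$ to $X_3 = Z_2 + \cdots + Z_n$. Finally, put
$$X_1 = Z_1 + Z_2 + (n-2) Z_3.$$

\begin{lemma}\label{lem:walk}
For $n \geq 4$, this vector $X$ is regular, has all covariances positive, and satisfies $C_i$ for every $i \neq n-1$.
\end{lemma}

\begin{proof}
The vector is regular because $Z$ can be recovered from $X$. The covariances are positive because every $X_k$ contains $Z_2$ and no coefficient is negative.

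For $2 \leq i \leq n-2$, the index $i+2$ lies between $i$ and $i+1$ in the list, so $C_i$ is the Markov property of the walk. The statement $C_n$, namely $X_n \ind X_1 \mid X_2$, holds because the only summand common to $X_n$ and $X_1$ is $Z_2 = X_2$. The statement $C_1$ holds by Proposition \ref{prop:ci}, because $\sigma_{12} = \sigma_{23} = 1$ and $\sigma_{13} = \sigma_{33} = n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Lemma \ref{lem:max}. For (2), rotate the indices so that $C_{n-1} \notin \mathcal{S}$. The vector of Lemma \ref{lem:walk} satisfies $\mathcal{S}$ and has no two coordinates independent. By (1), it violates $C_{n-1}$. This proves the theorem as stated in \cite{Sullivant}.

For the sharper form, remove each remaining $C_i \notin \mathcal{S}$ by adding an independent standard normal variable to $X_{i+2}$. This increases $\sigma_{i+2,i+2}$ and changes no other entry of the covariance matrix. By Proposition \ref{prop:ci}, it breaks $C_i$ and affects no other member of $\cm_n$. (This effect of added noise is well known; see \cite[\S 3.2]{Leonelli}.)
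\end{proof}

\section{Finite Lists of Rules}\label{sec:rules}

Here a \emph{statement} is an expression $X_A \ind X_B \mid X_K$ with $A,B,K$ disjoint and $A,B$ nonempty, taken up to interchanging $A$ and $B$. A set of statements \emph{implies} a statement if every regular Gaussian vector satisfying the former satisfies the latter. A \emph{rule} is such an implication with finitely many premises. It may be applied with any disjoint groups of variables in place of its own variables.

Theorem \ref{thm:main} alone leaves open the possibility that short rules lead from $\cm_n$ to $X_1 \ind X_2$ through intermediate statements. The next lemma excludes this. We use the standard criterion that $X_i \ind X_j \mid X_K$ holds exactly when the covariance submatrix with rows $\{i\} \cup K$ and columns $\{j\} \cup K$ is singular \cite[Proposition 3.1.13]{DSS}.

\begin{lemma}\label{lem:closed}
Let $n \geq 6$ be even. Every statement implied by a proper subset $\mathcal{S}$ of $\cm_n$ belongs to $\cm_n$.
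\end{lemma}

\begin{proof}
We may assume that $C_{n-1} \notin \mathcal{S}$. First suppose that $\mathcal{S}$ implies $X_i \ind X_j \mid X_K$. Let $G$ be the graph on $\{1, \ldots, n\}$ that joins two indices when they are not consecutive modulo $n$.

We claim that $G$ has no path $i = v_0, v_1, \ldots, v_r = j$ with all interior vertices in $K$. Given such a path, put $X_{v_s} = Y_s + Y_{s+1}$, where $Y_0, \ldots, Y_{r+1}$ and the coordinates of $X$ off the path are independent standard normal variables. This vector is regular and has $\sigma_{k,k+1} = 0$ for all $k$, so it satisfies $\cm_n$ by Proposition \ref{prop:ci}. In testing $X_i \ind X_j \mid X_K$, we may drop the coordinates off the path. The covariance submatrix with rows $v_0, \ldots, v_{r-1}$ and columns $v_1, \ldots, v_r$ is triangular with ones on the diagonal. So the statement fails, which proves the claim.

In particular, $i$ and $j$ are not adjacent in $G$, so $\{i,j\} = \{k,k+1\}$ for some $k$. Every index outside $\{k-1,k,k+1,k+2\}$ is adjacent to both, so $K \subseteq \{k-1,k+2\}$. Equality is impossible, because $k,\, k+2,\, k-1,\, k+1$ is a path in $G$.

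Now use the vector of Lemma \ref{lem:walk}. Its correlations $\rho_{ab}$ with $a \neq b$ lie in $(0,1)$, which rules out $K = \emptyset$. Suppose that $K = \{k-1\}$. Then Proposition \ref{prop:ci} gives $\rho_{k,k+1} < \rho_{k-1,k}$. If $k \neq n$, then $C_{k-1}$ holds and gives the opposite inequality. If $k = n$, then $\sigma_{1n} = \sigma_{1,n-1} = 1$, so the statement says that $\sigma_{n-1,n-1} = \sigma_{n-1,n}$. But $n$ is even, so these numbers are $n/2 + 1$ and $n/2$. Hence $K = \{k+2\}$, and the statement is $C_k$.

Finally, if $\mathcal{S}$ implies $X_A \ind X_B \mid X_K$, then it implies $X_i \ind X_j \mid X_K$ for all $i \in A$ and $j \in B$. These statements all lie in $\cm_n$, whose members have distinct conditioning sets. So $A$ and $B$ are singletons.
\end{proof}

\begin{cor}
No finite list of rules derives all conditional independence implications for regular Gaussian vectors.
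\end{cor}

\begin{proof}
Choose an even $n \geq 6$ larger than the number of premises of every rule in the list. By Lemma \ref{lem:closed}, applying these rules to members of $\cm_n$ produces only members of $\cm_n$. So they never derive $X_1 \ind X_2$, although $\cm_n$ implies it by Theorem \ref{thm:main}.
\end{proof}

\end{document}
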